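\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent {\bf #1}:}

\title{The F\"uredi--Kahn--Seymour Conjecture up to a Vanishing Term,\\ via Local Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1993, F\"uredi, Kahn and Seymour conjectured that every edge-weighted hypergraph has a matching $M$ for which $\sum_{e\in M}(|e|-1+1/|e|)\,w_e$ is at least the weight of every fractional matching. The statement is easy with the coefficient $|e|$. The best improvement we know of, due to Bansal and Harris, lowers this coefficient by an amount that tends to $0$ as $|e|$ grows, while the conjectured amount tends to $1$.

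We prove the statement with the coefficient $|e|-1+O(|e|^{-2/9})$. This settles the conjecture asymptotically, and projective planes show that only the vanishing term can be improved. We also obtain one third of the conjectured saving for every edge size, and the exact conjecture when distinct edge sizes are sufficiently far apart. Our proofs build on the local-ratio stack, which is also used for weighted matching in the semi-streaming model.
\end{abstract}

\section{Introduction and Related Work}

How far the best matching of a hypergraph can fall below the best fractional matching is a basic question about packing linear programs. When all edges have size $k$, the ratio is at most $k-1+1/k$ \cite{Fur81,FKS93}. When the sizes vary, one would like each edge to pay according to its own size, and not according to the largest size present. We study this question here.

\medskip
\paragraph{The F\"uredi--Kahn--Seymour Conjecture} Let $H=(V,E)$ be a finite hypergraph with nonempty edges and weights $w_e\geq 0$. A \emph{matching} is a set of pairwise disjoint edges. A \emph{fractional matching} is a vector $x\in\mathbb{R}^E_{\geq 0}$ with $\sum_{e\ni v}x_e\leq 1$ for all $v\in V$. Let $\nu^*(w)$ be the maximum of $\sum_e w_ex_e$ over fractional matchings. We say that a function $D$ on the positive integers \emph{suffices} for $H$ if, for all weights $w$, some matching $M$ satisfies
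\begin{equation}\label{eq:goal}
\sum_{e\in M} D(|e|)\,w_e\;\geq\;\nu^*(w).
\end{equation}
F\"uredi, Kahn and Seymour \cite{FKS93} conjectured that $g(k)=k-1+1/k$ suffices for every hypergraph. This would be best possible whenever $k-1$ is a prime power. Indeed, the $k^2-k+1$ lines of a projective plane of order $k-1$ have size $k$ and pairwise intersect, and $x\equiv 1/k$ is a fractional matching of size $g(k)$. We call $k-D(k)$ the \emph{saving} of $D$. The conjectured saving is $1-1/k$.

\medskip
\paragraph{State of the Art} Extending a theorem of F\"uredi \cite{Fur81}, the authors of \cite{FKS93} proved their conjecture for uniform hypergraphs, for intersecting hypergraphs, and for constant weights. Chan and Lau \cite{CL12} made the uniform case algorithmic by applying the fractional local ratio method \cite{BHNSS06} to an extreme point of the linear program. Related methods handle $b$-matchings \cite{PP14} and, recently, matchoids \cite{CZ26}.

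For arbitrary sizes and weights, Bansal et al.~\cite{BGLMNR12} showed that $k+1$ suffices, and Brubach et al.~\cite{BSSX20} improved this to $k+O(ke^{-k})$. Anegg, Angelidakis and Zenklusen \cite{AAZ21} obtained the coefficient $|e|-(|e|-1)x_e$, where $x$ is the fractional matching being rounded. This is at most $|e|$, but it can be arbitrarily close to $|e|$. The work closest to ours is that of Bansal and Harris \cite{BH23}. They proved the conjecture when all edges have size at most $3$, and in general they obtained a positive saving, of order $1/k$. To our knowledge, no saving bounded away from zero was known.

\medskip
\paragraph{Our Contribution} Our main result is that the saving can be made to tend to $1$, as the conjecture predicts. Specifically, we prove the following.
\begin{enumerate}
\item The function $k-1+\min\{1,\,256\,k^{-2/9}\}$ suffices for every hypergraph (Theorem~\ref{thm:main}).
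\item The function $k-\frac13(1-\frac1k)$ suffices for every hypergraph (Theorem~\ref{thm:third}). This is the better of our two bounds unless $k$ is very large.
\item The conjecture holds exactly if any two edge sizes $2\leq k<k'$ that occur satisfy $k'\geq k+6\sqrt{k}$ (Theorem~\ref{thm:separated}).
\end{enumerate}
The first two results come with deterministic polynomial-time algorithms. We do not prove the exact conjecture in general. What remains is to lower the term $O(k^{-2/9})$ to $1/k$.

Our analysis has the same outline as Ghaffari and Wajc's treatment \cite{GW19} of the streaming algorithm of Paz and Schwartzman \cite{PS17}. They split the local-ratio analysis into two separate parts. First, unwinding a stack recovers the total gain of the stacked edges. Second, the optimum is bounded by these gains, through duality or by moving blame. This separation let them modify the algorithm and pay for the modification with a little slack. We keep the first part as it is, and use fractional local ratio for the second. Our new step is to let small edges \emph{borrow} capacity at vertices occupied by larger edges. Thus we move blame through vectors that are no longer fractional matchings. In return, their extreme points have fewer of the vertices that obstruct the argument for the uniform case.

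\medskip
\paragraph{Roadmap} Section~\ref{sec:review} recalls the stack algorithm and reduces our task to finding a \emph{light} edge. Section~\ref{sec:simple} finds one by a short averaging argument, which gives a constant saving. Section~\ref{sec:improve} adds borrowing and proves the other two results.

\section{Reviewing the Stack Algorithm}\label{sec:review}

\subsection{The Basic Algorithm}

Let $N[e]$ be the set of edges that intersect $e$, including $e$ itself. The algorithm works with \emph{values} $c_e\geq 0$, which will be the terms on the left side of \eqref{eq:goal}. We write $c(M)=\sum_{e\in M}c_e$. The following is the local-ratio procedure of \cite{BBFNS01,PS17,GW19}, with the order of pushes left open.

\begin{center}
\begin{minipage}{0.95\linewidth}
\begin{mdframed}[hidealllines=true, backgroundcolor=gray!20]
\paragraph{Basic Algorithm} Each edge has a \emph{residual} $c'_e$, initially $c_e$. To \emph{push} an edge $e$ with $c'_e>0$, define its \emph{gain} as $\gamma_e=c'_e$, place $e$ on the stack, and subtract $\gamma_e$ from the residual of every edge in $N[e]$. After the last push, pop the edges one at a time. Add each to $M$ if it is disjoint from the edges already in $M$.
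\end{mdframed}
\end{minipage}
\end{center}

An edge is pushed at most once. We set $\gamma_e=0$ for edges that are never pushed.

\begin{lem}[cf.~\cite{GW19}]\label{lem:unwind}
For any sequence of pushes, $c(M)\geq\sum_{e\in E}\gamma_e$.
\end{lem}
\begin{proof}
If $e$ is pushed, then $c_e$ equals the total gain of the edges of $N[e]$ pushed up to and including $e$. Every pushed edge is in $M$ or intersects an edge of $M$ that was pushed later. So every gain is counted in $c(M)$.
\end{proof}

The duality argument of \cite{GW19} now shows that $D(k)=k$ suffices. Set $c_e=|e|w_e$, scan the edges by nondecreasing size, and push each one whose residual is positive. Let $\phi_v=\sum_{e\ni v}\gamma_e/|e|$. Once an edge $f$ has been scanned, its residual is at most zero, so
\[
|f|\,w_f\;\leq\sum_{e\in N[f],\ |e|\leq|f|}\gamma_e\;\leq\;|f|\sum_{v\in f}\phi_v .
\]
Hence $\phi$ is feasible for the dual linear program, and $\nu^*(w)\leq\sum_v\phi_v=\sum_e\gamma_e\leq c(M)$.

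\subsection{The Algorithm with a Fractional Guide}\label{sec:guide}

To do better, we let a vector $z\in\mathbb{R}_{\geq0}^E$, the \emph{guide}, determine the pushes. Fix a fractional matching $x$ and a positive function $D$, and write $D_e=D(|e|)$. The guide starts as $x$. Whenever an edge has residual at most zero, including at the start, we set its coordinate to zero and keep it there. For the current guide, define
\[
p_e=\frac{z_e}{D_e},\qquad p(F)=\sum_{e\in F}p_e\quad (F\subseteq E),\qquad p(v)=\sum_{e\ni v}p_e\quad (v\in V).
\]
We regard edge $e$ as carrying $c'_ep_e$ units of \emph{blame}, and we let $\Phi=\sum_e c'_ep_e$ be the total. An edge $e$ is \emph{light} if $z_e>0$ and $p(N[e])\leq 1$. This is the selection rule of \cite{CL12,BH23}. We allow two kinds of steps:
\begin{itemize}
\item[(A)] push a light edge;
\item[(B)] change $z$ on edges of positive residual, in any way that does not decrease $\Phi$.
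\end{itemize}
In step (B), the new guide need not be a fractional matching.

\begin{lem}\label{lem:blame}
If a sequence of steps (A) and (B) ends with $z=0$, then $c(M)\geq\sum_e c_ex_e/D_e$.
\end{lem}
\begin{proof}
The blame $\Phi$ starts at $\sum_e c_ex_e/D_e$ and ends at zero. Pushing a light edge $e$ lowers it by $\gamma_e\,p(N[e])\leq\gamma_e$. Zeroing the coordinates with nonpositive residual does not lower it, and neither does step (B). So the total gain is at least the initial blame, and Lemma~\ref{lem:unwind} applies.
\end{proof}

It remains to make sure that a light edge is always available. For this we will use the bound
\begin{equation}\label{eq:nbhd}
p(N[e])\;\leq\;\sum_{v\in e}p(v)-(|e|-1)\,p_e ,
\end{equation}
which holds because the sum counts $e$ itself $|e|$ times.

\section{A Simple Analysis with a Constant Saving}\label{sec:simple}

In this section, the guide remains a fractional matching throughout.

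\begin{thm}\label{thm:third}
The function $D(k)=k-\frac13(1-\frac1k)$ suffices for every hypergraph, and a matching satisfying \eqref{eq:goal} can be found in polynomial time.
\end{thm}

\begin{lem}\label{lem:third}
For this $D$, every nonzero extreme point $z$ of the fractional matching polytope has a light edge.
\end{lem}
\begin{proof}
Let $F$ be the support of $z$. Since $D\geq1$, we have $p(v)\leq1$ for all $v$, so any edge of size one in $F$ is light. Assume that there is no such edge. We show that
\[
S=\sum_{e\in F}p_e\big(p(N[e])-1\big)
\]
is at most zero, which proves the lemma.

The incidence vectors of the edges of $F$ are linearly independent, as $z$ is an extreme point. A nonzero term of a nonzero maximal minor therefore gives distinct vertices $v(e)\in e$, one for each $e\in F$. Let $t_e=1/D_e$. For each vertex $v$, define a random variable $Y_v$ as follows. Choose edge $f\ni v$ with probability $z_f$ and set $Y_v=t_f$. With the remaining probability, set $Y_v=0$. Then $p(v)^2=\Ex[Y_v^2]-\Var(Y_v)$, and \eqref{eq:nbhd} gives
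\begin{align*}
S&\leq\sum_v p(v)^2-\sum_{e\in F}p_e\big(1+(|e|-1)p_e\big)\\
&=\sum_{e\in F}t_e^2z_e\big(|e|-D_e-(|e|-1)z_e\big)-\sum_v\Var(Y_v).
\end{align*}
To the right side we add $\frac14\sum_e|e|z_et_e^3-\frac14\sum_v\Ex[Y_v^3]$, which is zero. We then drop the terms of all vertices not of the form $v(e)$, as these terms are nonpositive. A variable with outcomes $y_i$ of probabilities $\pi_i$ has variance $\sum_{i<j}\pi_i\pi_j(y_i-y_j)^2$, so $\Var(Y_{v(e)})\geq z_e\,\Ex[(Y_{v(e)}-t_e)^2]$. Altogether, $S\leq\sum_{e\in F}t_e^2\,\Ex[R_e]$, where
\[
R_e=z_e\Big(k-D_e+\frac{kt_e}{4}-(1-y)^2\Big)-(k-1)z_e^2-\frac{t_ey^3}{4},\qquad k=|e|,\quad y=\frac{Y_{v(e)}}{t_e}.
\]

We check that $R_e\leq0$ for every $y\geq0$. Let $\rho=\sqrt{(k-1)t_e}\leq1$. By the AM--GM inequality, $(k-1)z_e^2+t_ey^3/4\geq z_e\rho\,y^{3/2}$. Hence
\begin{equation}\label{eq:R}
R_e/z_e\;\leq\; k-D_e+kt_e/4-\rho\big((1-y)^2+y^{3/2}\big).
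\end{equation}
The tangent at $y=0.49$ gives $y^{3/2}\geq1.05y-0.1715$, and therefore
\[
(1-y)^2+y^{3/2}\;\geq\; y^2-0.95y+0.8285\;\geq\;3/5 .
\]
Next, let $s=1-1/k\in[\frac12,1]$ and $a=kt_e$. Since $s/k\leq\frac14$, we have $a=(1-\frac{s}{3k})^{-1}\in[1,\frac{12}{11}]$. Thus $\xi=\sqrt{s/a}$ lies in $[\frac23,1]$, and $\rho=\sqrt{sa}$. By convexity in $\xi$,
\[
k-D_e+\frac{kt_e}4=\frac s3+\frac a4=\rho\Big(\frac\xi3+\frac1{4\xi}\Big)\leq\rho\cdot\max\Big\{\frac{43}{72},\frac7{12}\Big\}\leq\frac35\rho .
\]
So the right side of \eqref{eq:R} is at most zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Let $x$ attain $\nu^*(w)$, and set $c_e=D_ew_e$. Replace $z$ by an extreme point that maximizes $\Phi$ over the fractional matchings supported on edges of positive residual. This is a step of type (B). If $z\neq0$, push the light edge given by Lemma~\ref{lem:third}, and repeat. After at most $|E|$ pushes we have $z=0$, and Lemma~\ref{lem:blame} gives \eqref{eq:goal}.
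\end{proof}

\section{Improved Algorithm}\label{sec:improve}

Recall why the full saving is available when all edges have size $k$. An extreme point has no more edges in its support than it has tight vertices. Each tight vertex carries load $1$, so some edge has $z_e\geq1/k$. By \eqref{eq:nbhd}, this edge is light for $D=g$.

We would like to repeat this count on a \emph{window} of nearly equal sizes, handling the windows from small to large. The difficulty is that a tight vertex may be filled almost entirely by edges of later windows. Such a vertex contributes one to the count but almost nothing to the load of the current window. We use two devices against this.

The first is borrowing. Edges of later windows have larger $D_e$, so they contribute less to $p(v)$. We use this slack to let the current window take a $\theta$ fraction of the capacity that they occupy, without reducing their coordinates. Every tight vertex then carries load at least $\theta$ from the current window. However, the slack is too small for sizes near the end of a window. The second device is to designate the sizes near window boundaries as \emph{buffer} sizes. They give up their saving, and their coordinates are not re-optimized. In Section~\ref{sec:shift} we shift the boundaries so that each size is rarely a buffer.

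\begin{Def}\label{def:scheme}
A \underline{scheme} for a set of sizes consists of a positive function $D$ with $D(k)\geq k-1$, and a partition of the sizes into consecutive windows $W_0<W_1<\cdots$, with $D(k)=k$ on $W_0$. Each window $W_j$ with $j\geq1$ is split into \underline{main} and \underline{buffer} sizes. It has parameters $K,C>0$ and $\theta\in(0,1)$, depending on $j$, such that:
\begin{enumerate}
\item[(a)] every size $k$ in a later window has $D(k)\geq K/(1-\theta)$;
\item[(b)] every buffer size $k\in W_j$ has $D(k)\leq K$ and $1-k/D(k)\geq2Ck$;
\item[(c)] every main size $k\in W_j$ has $1/D(k)-1/K\geq C/\theta$;
\item[(d)] every main size $k\in W_j$ has $k-D(k)+CkD(k)\leq2\sqrt{(k-1)\,C\,D(k)}$.
\end{enumerate}
\end{Def}

An edge inherits its window and its type from its size. While window $W_j$ is being processed, let $m_v$, $r_v$ and $h_v$ be the sums of $z_e$ over the edges $e\ni v$ that are, respectively, main edges of $W_j$, buffer edges of $W_j$, and edges of later windows. We replace the matching constraint at $v$ by the weaker constraint
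\begin{equation}\label{eq:borrow}
m_v+r_v+(1-\theta)h_v\;\leq\;1 .
\end{equation}
The \emph{window program} maximizes $\Phi$ subject to \eqref{eq:borrow} for all $v$. Its variables are the coordinates $z_e\geq0$ of those main edges of $W_j$ that have positive residual. All other coordinates stay fixed. Algorithm~\ref{alg:main} gives the full procedure.

\begin{algorithm}[h]
\caption{The Stack Algorithm with Borrowing}\label{alg:main}
\begin{algorithmic}[1]
\State $c'\gets c$, \ $z\gets x$ \Comment{$z_e$ is set to $0$ whenever $c'_e\leq0$}
\While{some edge of $W_0$ has $z_e>0$}
\State push a smallest such edge \label{line:small}
\EndWhile
\For{each window $W_j$ with $j\geq1$ that contains an edge, in increasing order}
\Loop
\State update $z$ to an optimal extreme point of the window program \label{line:lp}
\If{$z_e=0$ for all edges of $W_j$} \textbf{exit loop}
\EndIf
\State push a light edge of $W_j$
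\EndLoop
\EndFor
\State unwind the stack and \Return $M$
\end{algorithmic}
\end{algorithm}

\begin{obs}\label{obs:inv}
While $W_j$ is processed, every vertex satisfies \eqref{eq:borrow} and $r_v+h_v\leq1$. In particular, Line~\ref{line:lp} is a step of type (B).
\end{obs}
\begin{proof}
When the processing of $W_j$ begins, $z$ vanishes on earlier windows and $z\leq x$ elsewhere. So both inequalities hold at that time. A push only sets coordinates to zero. Line~\ref{line:lp} preserves \eqref{eq:borrow} and leaves $r_v$ and $h_v$ unchanged. As the current guide is feasible for the window program, optimizing does not decrease $\Phi$.
\end{proof}

\subsection{Finding a Light Edge}

The next lemma is the core of the analysis.

\begin{lem}\label{lem:window}
After Line~\ref{line:lp}, if some edge of $W_j$ has $z_e>0$, then some edge of $W_j$ is light.
\end{lem}
\begin{proof}
Let $F$ be the set of edges of $W_j$ with $z_e>0$, and let $F_{\rm main}$ be the set of main edges in $F$. It is enough to show that
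\[
S=\sum_{e\in F}z_e\big(p(N[e])-1\big)
\]
is at most zero. Let $\ell_v=m_v+r_v$ and $q_v=\sum_{e\in F,\,e\ni v}p_e$. By \eqref{eq:borrow}, we have $\ell_v\leq1$.

Earlier windows contribute nothing to $p(v)$. By (a) and \eqref{eq:borrow}, later windows contribute at most $(1-\theta)h_v/K\leq(1-\ell_v)/K$. By (b) and (c),
\[
q_v-\frac{\ell_v}{K}=\sum_{e\in F,\,e\ni v}z_e\Big(\frac1{D_e}-\frac1K\Big)\geq\frac C\theta\,m_v .
\]
Combining these bounds,
\[
\ell_v\,p(v)\;\leq\;\ell_vq_v+\frac{\ell_v(1-\ell_v)}K\;=\;q_v-(1-\ell_v)\Big(q_v-\frac{\ell_v}K\Big)\;\leq\;q_v-\frac C\theta\,m_v(1-\ell_v).
\]
Now apply \eqref{eq:nbhd} and the identity $\sum_vq_v=\sum_{e\in F}|e|z_e/D_e$ to get
\begin{align}
S&\leq\sum_v\ell_v\,p(v)-\sum_{e\in F}z_e\Big(1+\frac{(|e|-1)z_e}{D_e}\Big)\notag\\
&\leq\sum_{e\in F}\frac{z_e}{D_e}\big(|e|-D_e-(|e|-1)z_e\big)-\frac C\theta\sum_vm_v(1-\ell_v).\label{eq:S}
\end{align}

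Consider the term of an edge $e$ of size $k$ in the first sum of \eqref{eq:S}. If $e$ is a buffer edge, the term is at most $-2Ckz_e$, by (b). If $e$ is a main edge, then (d) and the AM--GM inequality give
\[
z_e(k-D_e+CkD_e)\;\leq\;(k-1)z_e^2+CD_e ,
\]
which says that the term is at most $C(1-kz_e)$. Summing over $F$, we obtain
\begin{equation}\label{eq:count}
\frac SC\;\leq\;|F_{\rm main}|-\sum_v\beta_v,\qquad\text{where}\quad\beta_v=m_v+2r_v+\frac{m_v(1-\ell_v)}\theta\;\geq\;0 .
\end{equation}

Call $v$ \emph{tight} if \eqref{eq:borrow} holds with equality. Since $z$ is an extreme point of the window program, there are at least $|F_{\rm main}|$ tight vertices. At a tight vertex, the bound $h_v\leq1-r_v$ of Observation~\ref{obs:inv} gives
\[
m_v=1-r_v-(1-\theta)h_v\;\geq\;\theta(1-r_v).
\]
This is the step that needs borrowing. It implies that
\[
\beta_v\;\geq\; m_v+2r_v+(1-r_v)(1-\ell_v)\;=\;1+r_v\ell_v\;\geq\;1 .
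\]
Hence $\sum_v\beta_v\geq|F_{\rm main}|$, and \eqref{eq:count} gives $S\leq0$.
\end{proof}

\begin{cor}\label{cor:scheme}
Given a scheme for the edge sizes of $H$, a fractional matching $x$, and values $c\geq0$, Algorithm~\ref{alg:main} returns a matching with $c(M)\geq\sum_ec_ex_e/D_e$.
\end{cor}
\begin{proof}
Suppose that Line~\ref{line:small} pushes an edge of size $k$. At that time $z\leq x$, and every edge $f$ in the support of $z$ has $|f|\geq k$. If $|f|=k$ then $D_f=k$, and otherwise $D_f\geq|f|-1\geq k$. So $p(v)\leq1/k$ for all $v$, and the pushed edge is light. By Observation~\ref{obs:inv} and Lemma~\ref{lem:window}, all later steps can be carried out and are of type (A) or (B). There are at most $|E|$ pushes, and $z=0$ at the end. The claim follows from Lemma~\ref{lem:blame}.
\end{proof}

\subsection{Separated Sizes}

When the sizes are far apart, no buffers are needed and we lose nothing.

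\begin{thm}\label{thm:separated}
Suppose that any two edge sizes $2\leq k<k'$ of $H$ satisfy $k'\geq k+6\sqrt k$. Then $g(k)=k-1+1/k$ suffices for $H$.
\end{thm}
\begin{proof}
Take $D=g$ and $W_0=\{1\}$. Let each size $k\geq2$ that occurs form its own window, as a main size, with
\[
\theta=\frac{\sqrt{k-1}}k\leq\frac12,\qquad K=\frac{g(k)}{1-\theta},\qquad C=\frac{\theta^2}{g(k)}.
\]
Condition (b) is vacuous, and (c) holds with equality. Both sides of (d) equal $2(k-1)/k$. For (a), convexity gives $(1-\theta)^{-2}\leq1+6\theta$ for $\theta\in[0,\frac12]$. So for any larger size $k'$ that occurs,
\[
\frac K{1-\theta}\;\leq\; g(k)+6\sqrt{k-1}\;\leq\; k-1+6\sqrt k\;\leq\; k'-1\;\leq\; g(k').
\]
The second inequality uses $6\sqrt k-6\sqrt{k-1}\geq3/\sqrt k\geq1/k$. Now apply Corollary~\ref{cor:scheme} with an optimal $x$ and $c_e=g(|e|)w_e$.
\end{proof}

\subsection{Arbitrary Sizes}\label{sec:shift}

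In general, we build several schemes and average over them, in the spirit of the shifting technique of Hochbaum and Maass \cite{HM85}. For a shift $\sigma\in[0,1)$ and $j\geq0$, let
\[
t_j=15+\sigma+j,\qquad b_j=t_j^9 .
\]
The window $W_0$ consists of the sizes $k\leq b_0$. For $j\geq1$, the window $W_j$ consists of the sizes in $(b_{j-1},b_j]$. Let $f_1=0$, and let $f_j=b_{j-1}+2t_{j-1}^3$ for $j\geq2$. For $j\geq1$, a size $k\in W_j$ is main if
\[
f_j+1\;\leq\;k\;\leq\;b_j-t_j^6 ,
\]
and it is a buffer otherwise. Define
\[
D_\sigma(k)=
\begin{cases}
k&\text{if }k\in W_0,\\
k-1+(1-k/b_j)^2+2/b_j&\text{if $k$ is a main size of }W_j,\\
\max\{k+3,\ f_j\}&\text{if $k$ is a buffer size of }W_j .
\end{cases}
\]
For $k\in W_j$ with $j\geq1$, we have $0\leq1-k/b_j\leq1-(1-1/t_j)^9\leq9/t_j$. So main sizes satisfy
\begin{equation}\label{eq:mainloss}
k-1\;\leq\; D_\sigma(k)\;\leq\; k-1+82/t_j^2\;\leq\; k .
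\end{equation}

\begin{lem}\label{lem:valid}
For every $\sigma$, this is a scheme, where window $W_j$ has parameters $K=b_j+3$, $\theta=t_j^{-6}$ and $C=b_j^{-2}$.
\end{lem}
\begin{proof}
Write $t=t_j\geq16$, $b=b_j$ and $D=D_\sigma$. Clearly $D(k)\geq k-1$ for all $k$.

(a) Every size in a window $W_i$ with $i>j$ has $D(k)\geq f_i\geq b+2t^3$. Moreover,
\[
(1-\theta)(b+2t^3)=b+t^3-2t^{-3}\geq K .
\]

(b) We have $b-b_{j-1}\geq t^8\geq2t^3$, so $f_j\leq b$. Thus every buffer size has $D(k)\leq K$. Also,
\[
1-\frac k{D(k)}\;\geq\;\frac3{k+3}\;\geq\;\frac3{b+3}\;\geq\;\frac2b\;\geq\;2Ck .
\]

(c) A main size has $D(k)\leq k\leq b-t^6$. Therefore
\[
\frac1{D(k)}-\frac1K\;\geq\;\frac1{b-t^6}-\frac1b\;\geq\;\frac{t^6}{b^2}\;=\;\frac C\theta .
\]

(d) Using the definition of $D$ and the bounds $k-1\leq D(k)\leq k$,
\[
k-D(k)+CkD(k)\;\leq\;1-\Big(1-\frac kb\Big)^2-\frac2b+\frac{k^2}{b^2}\;=\;\frac{2(k-1)}b\;\leq\;2\sqrt{(k-1)\,C\,D(k)} .\qedhere
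\]
\end{proof}

Let $L$ be the largest edge size of $H$, and choose $\sigma$ uniformly from $\{0,\frac1L,\dots,\frac{L-1}L\}$.

\begin{lem}\label{lem:average}
For every $k\leq L$, we have $\Ex[D_\sigma(k)]\leq k-1+\min\{1,\,256\,k^{-2/9}\}$.
\end{lem}
\begin{proof}
Let $\tau=k^{1/9}$ and $X=D_\sigma(k)-(k-1)$. We must show that $\Ex[X]\leq\min\{1,256/\tau^2\}$. If $\tau\leq15$, then $k\in W_0$ and $X=1$. So assume that $\tau>15$.

A fixed interval of length $\lambda$ contains one of the points $t_j$ with probability at most $\lambda+1/L\leq\lambda+\tau^{-9}$. We also use the inequality $u^9-v^9\geq u^8(u-v)$ for $u\geq v\geq0$. Suppose that $k\in W_j$ with $j\geq1$, that is, $t_{j-1}<\tau\leq t_j$. Then exactly one of three events occurs.
\begin{itemize}
\item[(i)] $k<f_j+1$. Then $j\geq2$ and $\tau^9-t_{j-1}^9<2\tau^3+1\leq3\tau^3$, so $\tau-t_{j-1}<3\tau^{-5}$. This has probability at most $4\tau^{-5}$. In this event, $X\leq\max\{4,\,2\tau^3+1\}\leq3\tau^3$.
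\item[(ii)] $k\geq f_j+1$ and $k>b_j-t_j^6$. Then $t_j^9-\tau^9<t_j^6$, so $t_j-\tau<t_j^{-2}\leq\tau^{-2}$. This has probability at most $2\tau^{-2}$. In this event, $X=4$.
\item[(iii)] $k$ is main. Then $X\leq82/\tau^2$, by \eqref{eq:mainloss}.
\end{itemize}
Adding the contributions gives
\[
\Ex[X]\;\leq\;\Pr[k\in W_0]+(12+8+82)/\tau^2\;=\;\Pr[k\in W_0]+102/\tau^2 .
\]
If $\tau\geq16$, then $k$ is never in $W_0$, and we are done. If $15.9<\tau<16$, then $\Pr[k\in W_0]\leq0.1+1/L\leq0.2$ and $102/\tau^2\leq0.5$, so $\Ex[X]\leq1$. Finally, if $15<\tau\leq15.9$, then $k$ lies in $W_0$ or $W_1$, and $t_1-\tau\geq0.1>\tau^{-2}$. In this case (i) and (ii) cannot occur, so $X\leq1$ for every shift.
\end{proof}

Averaging Corollary~\ref{cor:scheme} over the shifts gives our main result.

\begin{thm}\label{thm:main}
Every hypergraph with nonnegative edge weights $w$ has a matching $M$ with
\[
\sum_{e\in M}\Big(|e|-1+\min\big\{1,\ 256\,|e|^{-2/9}\big\}\Big)\,w_e\;\geq\;\nu^*(w).
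\]
Such a matching can be found in deterministic polynomial time.
\end{thm}
\begin{proof}
Let $x$ attain $\nu^*(w)$. Let $G(k)=\Ex[D_\sigma(k)]$, and set $c_e=G(|e|)w_e$. For each of the $L$ shifts, run Algorithm~\ref{alg:main} with these same values $c$, and let $M_\sigma$ be the output. By Lemma~\ref{lem:valid}, Corollary~\ref{cor:scheme} and Jensen's inequality,
\[
\Ex[c(M_\sigma)]\;\geq\;\sum_ec_ex_e\,\Ex\Big[\frac1{D_\sigma(|e|)}\Big]\;\geq\;\sum_e\frac{c_ex_e}{G(|e|)}\;=\;\nu^*(w).
\]
So the best $M_\sigma$ satisfies \eqref{eq:goal} with $G$ in place of $D$, and Lemma~\ref{lem:average} bounds $G$.

Each run solves $O(|E|)$ linear programs. For rational $w$, their data have polynomial bit length. Indeed, the scheme parameters are rationals of polynomial length, and each fixed coordinate of $z$ is $0$ or $x_e$. Each positive residual is an integer combination of the values $c_e$ and is at most $\max_ec_e$.
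\end{proof}

\paragraph{Rounding a Fractional Matching} The results of \cite{BGLMNR12,BSSX20,AAZ21} are often stated in terms of random matchings, and ours can be stated this way too. Suppose that $D$ suffices for $H$, and let $x$ be any fractional matching. Applying \eqref{eq:goal} to $w_e=c_e/D_e$ shows that $\max_Mc(M)\geq\sum_ec_ex_e/D_e$ for every $c\geq0$. The convex hull of the matchings is down-closed, so by separation it contains the vector $(x_e/D_e)_{e\in E}$. Theorem~\ref{thm:main} therefore yields a distribution over matchings in which every edge $e$ appears with probability $x_e/\big(|e|-1+O(|e|^{-2/9})\big)$.

\paragraph{The Remaining Gap} We have not optimized the constant $256$. The exponent $2/9$ balances two losses in our schemes. Narrow windows make buffers frequent, while wide windows force very different sizes to share one value of $C$. Theorem~\ref{thm:separated} shows that both losses vanish when consecutive sizes differ by at least $6\sqrt k$. We do not know how to remove them when the sizes are closer, and the exact conjecture remains open in that case.

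\end{document}
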